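# Magnetic form factors of doubly charmed baryons in a finite volume: fourth order and all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the magnetic and transition magnetic form factors of doubly charmed baryons in a periodic box, at arbitrary lattice momentum transfer, within heavy baryon chiral perturbation theory. The existing $\mathcal O(p^3)$ treatment is extended to $\mathcal O(p^4)$, with three flavors and the hyperfine splitting. In the heavy-quark limit we derive a Lüscher formula at nonzero momentum transfer, valid to all orders. At fixed $Q^2$ the leading volume correction is proportional to the form factor itself, has an exactly known coefficient, and is absent at $\mathcal O(p^3)$. A recently reported enhancement from the pion zero mode is shown to be an artifact of tensor reduction.

## I. Introduction

The LHCb Collaboration has now observed $\Xi_{cc}^{++}$, $\Xi_{cc}^{+}$ and $\Omega_{cc}^{+}$ [2]. Their magnetic and transition form factors have been simulated in lattice QCD [3–5]. The ensemble nearest the physical point has $m_\pi L\simeq2.3$, so its volume dependence must be understood.

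In infinite volume these quantities have been studied in heavy baryon chiral perturbation theory (HBChPT) [6], in covariant schemes [7], and with heavy diquark symmetry [8]. Liu, Liu, Ren and Zhuge [1] included the finite volume at $\mathcal O(p^3)$. They found a sizable effect and attributed it to the zero mode of the pion.

For the nucleon, the $\mathcal O(p^3)$ volume correction was found by Beane [9] and extended to discrete momentum transfer in Refs. [10, 11]. One-loop corrections to other matrix elements, and tensor decompositions in a box, are given in Refs. [12, 13].

Results valid to all orders go back to Lüscher's mass formula [14], which has also been applied to heavy mesons [15]. Hansen and Patella extended the method to the vacuum polarization [16]. Colangelo and Vaghi treated pion form factors at vanishing momentum transfer and pointed out the difficulty of going beyond it [17]. For nondiagonal form factors, the formulas we know of concern two-dimensional integrable models [18].

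In this work we obtain three results.

1. The form factors through $\mathcal O(p^4)$ for every lattice momentum and every channel of the spin doublet, Eq. (7).
2. An all-orders formula for the volume dependence at nonzero momentum transfer in the heavy-quark limit, Eq. (14). Its leading terms are given in closed form in Eq. (17).
3. A correction to Ref. [1]: the zero mode does not contribute to the $\mathcal O(p^3)$ loop.

Section II gives the Lagrangians. Section III contains the derivations and the results for the magnetic form factors. The transition is discussed in Sec. IV, and Sec. V is a summary.

## II. Effective Lagrangians

The baryons are static, so recoil is neglected throughout. We collect the spin-$\frac12$ states $B$ and the spin-$\frac32$ states $T$ in one field $\psi$ [8]. It carries the light spin $\boldsymbol\sigma/2$, the diquark spin $\mathbf S$, and a flavor $r=u,d,s$ of charge $e_r$. The terms we need are

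$$
\mathcal L=\psi^\dagger\Big[iD_0-\frac{\Delta}{3}\boldsymbol\sigma\!\cdot\!\mathbf S+g\,\boldsymbol\sigma\!\cdot\!\mathbf u+2ic_4\,\boldsymbol\sigma\!\cdot\!(\mathbf u\times\mathbf u)+\frac e2\big\{(\beta Q_++\beta_0)\boldsymbol\sigma+\beta_h\mathbf S\big\}\!\cdot\!\mathbf B\Big]\psi , \tag{1}
$$

together with the leading meson Lagrangian. Here $u=e^{i\phi/2f}$, $\mathbf u=-\nabla\phi/2f+\dots$, $Q_+=\frac12(u^\dagger Qu+uQu^\dagger)$ and $Q=\mathrm{diag}(e_r)$. The matrix $\phi$ is normalized as in Ref. [1], whose axial coupling is $\tilde g_A=-2g/3$.

As in Ref. [1], the meson vertices respect heavy quark spin symmetry, and the splitting $\Delta<m_\pi$ counts as $\mathcal O(p)$. The remaining two-meson operators of second order are independent of spin. Quark-mass terms are absorbed into the physical baryon energies $E_{a,r}$, with $a=B,T$.

## III. Magnetic moments and form factors

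### A. Definitions

Place the baryon at the origin of a periodic box of side $L$, with infinite time extent. For $\mathbf q\in(2\pi/L)\mathbb Z^3$, $\mathbf q\ne0$, define

$$
\boldsymbol{\mathcal M}_{ba}(\mathbf q)=\int_{L^3}d^3x\,e^{i\mathbf q\cdot\mathbf x}\langle b|\mathbf J(\mathbf x)|a\rangle ,\qquad q_0=E_b-E_a,\qquad Q^2=\mathbf q^2-q_0^2 . \tag{2}
$$

Let $P_a$ be the spin projectors and $\boldsymbol\Sigma_{ba}=P_b\boldsymbol\sigma P_a$. Write $\mathcal M^i_{ba}=\mathcal M^{ij}\Sigma^j_{ba}$ plus spin operators of other ranks. The magnetic dipole form factor is

$$
F^{ba}=-i\epsilon^{ijk}\mathcal M^{ij}q^k/\mathbf q^2 . \tag{3}
$$

This definition does not assume rotational invariance. In infinite volume it gives the dipole term $\frac i2F^{ba}\,\boldsymbol\Sigma_{ba}\times\mathbf q$. Up to the phase convention for $T$, the usual form factors [19] are

$$
G_M=-\tfrac13m_BF^{BB},\qquad G_{M1}=\tfrac{2\sqrt2}{3}m_BF^{TB}. \tag{4}
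$$

We write $\delta F=F(L)-F(\infty)$ at equal $\mathbf q$.

### B. Expressions up to $\mathcal O(p^4)$

Since $P_b\mathbf SP_a=\rho_{ba}\boldsymbol\Sigma_{ba}$, the tree diagram gives

$$
\bar F_r^{ba}=\beta e_r+\beta_0+\rho_{ba}\beta_h,\qquad \rho_{BB}=-2,\quad\rho_{TB}=\rho_{BT}=-\tfrac12,\quad\rho_{TT}=1 . \tag{5}
$$

There are four kinds of loops. Below, $r'$ is the intermediate flavor, $\Delta_{ca}=E_{c,r'}-E_{a,r}$, and $m$ is the mass of the meson in the loop. We set $\omega^2=\mathbf k^2+m^2$ and $\omega'^2=(\mathbf k+\mathbf q)^2+m^2$.

**(a) Photon on the meson, with two axial vertices.** With the current at Euclidean time zero, this $\mathcal O(p^3)$ graph is

$$
\begin{aligned}
\boldsymbol{\mathcal M}_{ba}&=\frac{g^2}{2f^2}\sum_{r',c}\frac{e_r-e_{r'}}{L^3}\sum_{\mathbf k}(2\mathbf k+\mathbf q)\,P_b\,\boldsymbol\sigma\!\cdot\!(\mathbf k+\mathbf q)\,P_c\,\boldsymbol\sigma\!\cdot\!\mathbf k\,P_a\;W ,\\
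W&=\int_{\tau_1>\tau_2}d\tau_1d\tau_2\;e^{-\Delta_{cb}\tau_1+\Delta_{ca}\tau_2}\,\frac{e^{-\omega'|\tau_1|-\omega|\tau_2|}}{4\omega\omega'} .
\end{aligned}\tag{6}
$$

The rank-one part of $P_b\sigma^jP_c\sigma^lP_a$ is $iw_c^{ba}\epsilon^{jln}\Sigma^n_{ba}$. The projection (3) therefore turns the spin and momentum factors into $2w_c^{ba}k_\perp^2$, where $\mathbf k_\perp$ is the component perpendicular to $\mathbf q$.

**(b) Photon on the meson, with the $c_4$ vertex.** The tensor structure is the same. One replaces $g^2\sum_cw_cW$ by $2c_4\int d\tau\,e^{q_0\tau-(\omega+\omega')|\tau|}/4\omega\omega'$.

**(c) Tadpole.** It follows from $Q_+=Q-[\phi,[\phi,Q]]/8f^2+\dots$.

**(d) Vertex and wave function corrections to the tree diagram.** No external momentum enters these loops, so cubic symmetry allows $k^jk^l\to\delta^{jl}\mathbf k^2/3$. The spin sums are
$$\sigma^jP_c\sigma^jP_a=z_{ca}P_a,\qquad P_b\sigma^j\boldsymbol\Sigma_{dc}\sigma^jP_a=v^{ba}_{dc}\boldsymbol\Sigma_{ba}.$$

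No other graph contributes. Loops that end on a photon–meson–baryon contact vertex from a covariant derivative are odd in $\mathbf k$. Spin-independent two-meson vertices are removed by Eq. (3). Adding the pieces,

$$
\begin{aligned}
F_r^{ba}={}&\mathcal P_r^{ba}+\sum_{r'}\frac{e_r-e_{r'}}{f^2}\Big[g^2\sum_cw_c^{ba}\,\mathcal W(\Delta_{cb},\Delta_{ca})+2c_4\,\mathcal C-\frac\beta2\,\mathcal I\Big]\\
&+\frac{g^2}{12f^2}\sum_{\phi,r'}C^\phi_{rr'}\Big[\sum_{c,d}v^{ba}_{dc}\,\bar F^{dc}_{r'}\,\mathcal H(\Delta_{db},\Delta_{ca})\\
&\qquad\qquad-\frac12\bar F^{ba}_r\sum_c\big\{z_{ca}\mathcal H(\Delta_{ca},\Delta_{ca})+z_{cb}\mathcal H(\Delta_{cb},\Delta_{cb})\big\}\Big].
\end{aligned}\tag{7}
$$

The term $\mathcal P^{ba}_r$ is $\bar F_r^{ba}$ plus counterterms. It is independent of $L$ and linear in $Q^2$ and the quark masses. The flavor factor is $C^\phi_{rr'}=2$ for $r\ne r'$. For $r=r'=u,d$ it is $1$ for $\pi^0$ and $\frac13$ for $\eta$. For $r=r'=s$ it is $\frac43$ for $\eta$.

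The spin coefficients are derived in Appendix B, and the loop functions are

$$
\begin{aligned}
\mathcal W&=\frac1{L^3}\sum_{\mathbf k}k_\perp^2W,&
\mathcal C&=\frac1{L^3}\sum_{\mathbf k}\frac{k_\perp^2(\omega+\omega')}{2\omega\omega'[(\omega+\omega')^2-q_0^2]},\\
\mathcal I&=\frac1{L^3}\sum_{\mathbf k}\frac1{2\omega},&
\mathcal H(\varepsilon',\varepsilon)&=\frac1{L^3}\sum_{\mathbf k}\frac{\mathbf k^2}{2\omega(\omega+\varepsilon')(\omega+\varepsilon)} .
\end{aligned}\tag{8}
$$

Appendix A gives their infinite-volume values and their volume dependence. Equation (7) thus describes the dependence on the quark masses, $\mathbf q$ and $L$ together.

From now on $m=m_\pi$, and we write the light-quark part for $\Xi_{cc}$ as $F_S+\tau^3F_V$. As a check, take pion loops only, with $\Delta=0$, $L=\infty$ and $Q^2=0$. Up to analytic terms,

$$
F_V=\frac\beta2-\frac{g^2m}{8\pi f^2}+\Big[2c_4-\frac\beta2(1+2g^2)\Big]\frac{m^2}{16\pi^2f^2}\ln\frac{m^2}{\lambda^2}. \tag{9}
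$$

This has the form known for an infinitely heavy nucleon [20]. Its $\mathcal O(p^3)$ term agrees with the infinite-volume expression of Ref. [1].

### C. The finite-volume effect

For $\Delta=0$ the pion terms in Eq. (7) give

$$
\begin{aligned}
\delta F_V&=\frac{g^2S_W}{16\pi f^2L}+\frac{c_4S_C}{4\pi^2f^2L^2}+\frac{m^2}{4\pi^2f^2}\Big[\frac23g^2(S_0-S_1)-S_1\Big]F_V,\\
\delta F_S&=\frac{g^2m^2}{4\pi^2f^2}(S_0-S_1)F_S .
\end{aligned}\tag{10}
$$

Put $M_x^2=m^2+x(1-x)Q^2$, $y=M_xL|\mathbf n|$, $y_0=mL|\mathbf n|$ and $s=n_\perp^2/\mathbf n^2$. With sums over $\mathbf n\in\mathbb Z^3\setminus\{0\}$,

$$
\begin{aligned}
S_W&=\sum_{\mathbf n}\int_0^1dx\,\cos(xL\,\mathbf q\!\cdot\!\mathbf n)\,\frac{e^{-y}}{|\mathbf n|}\,[2-s(1+y)],\\
S_C&=\sum_{\mathbf n}\int_0^1dx\,\cos(xL\,\mathbf q\!\cdot\!\mathbf n)\,(M_xL)^2\Big[\frac{2K_1(y)}y-sK_2(y)\Big],\\
S_0&=\sum_{\mathbf n}K_0(y_0),\qquad S_1=\sum_{\mathbf n}\frac{K_1(y_0)}{y_0}.
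\end{aligned}\tag{11}
$$

The $S_W$ term is of the type found for the nucleon in Ref. [10]. The other terms are $\mathcal O(p^4)$.

The summand of $\mathcal W$ contains $k_\perp^2$. It therefore vanishes at $\mathbf k=0$ for every $\Delta$, every choice of couplings and any smooth cutoff.

The zero-mode effect of Ref. [1] arises because the tensor integral is reduced to scalar integrals before the momenta are discretized. At $\Delta=0$ and $\mathbf q\to0$, the true summand of $2\mathcal W$ is $2\mathbf k^2/3\omega^4$. The reduced expression of Ref. [1] corresponds to

$$
\frac1{2\omega^2}-\frac{m^2}{\omega^4}=\frac{2\mathbf k^2}{3\omega^4}-\frac16\nabla_{\mathbf k}\!\cdot\!\frac{\mathbf k}{\omega^2}. \tag{12}
$$

The last term integrates to zero in dimensional regularization, but its lattice sum does not vanish. It supplies the entire zero-mode term $-1/(2m^2L^3)$. Using Eq. (12) amounts to replacing $S_W$ by
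$$S_{\rm red}=\sum_{\mathbf n}e^{-y_0}(1-y_0)/|\mathbf n| .$$

### D. The finite-volume effect to all orders

We now take $\Delta=0$. The diquark is then a spectator, and its magnetic moment receives no volume correction. What remains is a static source of spin $\frac12$ and isospin $\frac12$, coupled to pions.

We allow arbitrary local interactions with the symmetries of QCD. As in Refs. [14, 16], we use regulated perturbation theory about the physical pion mass, with counterterms independent of $L$. The statements hold at each order, uniformly for bounded $|\mathbf q|$. The symbol $O(e^{-\sqrt2mL})$ means $O(e^{-\sqrt2m'L})$ for every $m'<m$.

We need the following infinite-volume functions, with Euclidean pion momenta and the source energy $E$ measured from its pole.

- $\Sigma(E)$ and $\Gamma(E)$ are the proper self-energy and current vertex of the source. Thus $Z^{-1}=1-\Sigma'(0)$ and $\mathcal M=Z\Gamma(0)$.
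- $G(k)$ is the full pion propagator, with unit residue. Its first-order change under a current insertion is $GVG$.
- $\Pi(E;k',k)$ is the amputated pion–source amplitude, including its Born terms. It is normalized so that at first order it equals the matrix element of the interaction Hamiltonian.
- $\Lambda(k;\mathbf q)$ is the forward pion–source amplitude with one current insertion that is not on an external leg.

Let $\mathrm{tr}$ denote the trace over pion isospin, and put $t=Z\,\mathrm{tr}\,\Pi(0;k,k)$ and $q=(0,\mathbf q)$. Define

$$
\begin{aligned}
\mathcal T={}&Z\,\mathrm{tr}\big[\Lambda+V\,G(k+q)\,\Pi(0;k+q,k)+\Pi(0;k,k-q)\,G(k-q)\,V\big]\\
&+Z\,\Gamma'(0)\,t+Z\mathcal M\big[\partial_E\mathrm{tr}\,\Pi(0;k,k)+\Sigma''(0)\,t\big].
\end{aligned}\tag{13}
$$

This quantity has a direct meaning. A weak static vector potential of wave vector $\mathbf q$ shifts the source energy by $\mathcal M$ per unit field. Differentiating $Z\,\mathrm{tr}\,\Pi$ with respect to the field, at the shifted energy, gives Eq. (13). So $\mathcal T$ is the linear response of the on-shell forward scattering amplitude to that field.

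**Result 1.** *For every lattice momentum $\mathbf q\neq0$,*

$$
\delta\mathcal M(\mathbf q)=\frac12\sum_{|\mathbf n|=1}\mathrm P\!\!\int\limits_{E_k<\sqrt2m}\!\frac{dk_0\,d^2k_T}{(2\pi)^3\,2E_k}\,e^{-E_kL}\,\mathcal T(k;\mathbf q)+O(e^{-\sqrt2mL}), \tag{14}
$$

*where $\mathbf k=\mathbf k_T+iE_k\mathbf n$, $\mathbf k_T\perp\mathbf n$ and $E_k^2=m^2+k_0^2+\mathbf k_T^2$. The principal value refers to the pion poles and is needed only when $\mathbf n\cdot\mathbf q=0$.*

The derivation adapts Lüscher's classification of windings [14].

**Step 1: winding classes.** In position space, each pion line $l$ carries an image vector $\mathbf n_l\in\mathbb Z^3$. All vertices on the source lie at one spatial point, so we merge them into one vertex when discussing spatial structure.

Translating a vertex by a period changes the $\mathbf n_l$ of its lines and leaves the integrand unchanged. This also holds for the current vertex, because $e^{i\mathbf q\cdot\mathbf x}$ is periodic. Summing over equivalent assignments extends the vertex integrals to $\mathbb R^3$ and leaves a sum over equivalence classes. The class of $\mathbf n_l=0$ is the infinite-volume graph.

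For a given class, let $\nu_i$ be the minimum of $\sum_l|n_l^i|$. Draw the lines as straight segments $\mathbf z_l$. For almost every $c$, all vertices can be translated into the slab $c<x^i<c+L$. Line $l$ then crosses the planes $x^i\in c+L\mathbb Z$ exactly $|n_l^i|$ times. Integrating over $0<c<L$ gives $\sum_l|z_l^i|\ge\nu_iL$. By the triangle inequality,
$$\sum_l|\mathbf z_l|\ge L\,|\boldsymbol\nu| .$$

Source propagators are step functions, and every time slice of a proper graph is crossed by a pion line. A small fraction $\epsilon$ of the decay $e^{-m|z_l|}$ therefore makes all integrals and class sums converge. The rest bounds the class by $e^{-(1-\epsilon)mL|\boldsymbol\nu|}$. All classes with $|\boldsymbol\nu|>1$ together contribute $O(e^{-\sqrt2mL})$.

**Step 2: single windings.** A class with $|\boldsymbol\nu|=1$ has a representative in which one line carries a unit vector. Two lines represent the same class precisely when they are in series, meaning that removing both disconnects the merged graph.

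Removing all lines of such a series leaves connected pieces arranged in a ring. One piece contains the source. The current lies either in that piece or in another one. All other pieces are pion self-energies, which sum into $G$. With $\int_k=\int d^4k/(2\pi)^4$ and $k'=k+q$,

$$
\begin{aligned}
\delta\Sigma&=\frac12\sum_{|\mathbf n|=1}\int_ke^{iL\mathbf k\cdot\mathbf n}\,G(k)\,\mathrm{tr}\,\Pi(E;k,k),\\
\delta\Gamma&=\frac12\sum_{|\mathbf n|=1}\int_ke^{iL\mathbf k\cdot\mathbf n}\,G(k)\,\mathrm{tr}\big[\Lambda+V\,G(k')\,\Pi(0;k',k)\big].
\end{aligned}\tag{15}
$$

The factor $\frac12$ accounts for the two orientations of the ring.

Cubic symmetry and isospin make $\delta\Sigma$ a multiple of the identity. Expanding $\mathcal M_L=Z_L\Gamma_L(E_L)$ to first order gives

$$
\delta\mathcal M=Z\,\delta\Gamma+Z\,\Gamma'\,\delta E+Z\mathcal M\,(\delta\Sigma'+\Sigma''\delta E),\qquad \delta E=Z\,\delta\Sigma . \tag{16}
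$$

**Step 3: analyticity.** No single line separates the two legs of a piece, since such a line would belong to the series. By Menger's theorem, the legs at $\mathbf y_1$ and $\mathbf y_2$ are joined by two paths with no line in common. The piece therefore decays as $e^{-2(1-\epsilon)m|\mathbf y_1-\mathbf y_2|}$. It is analytic for $|\mathrm{Im}\,\mathbf k|<2m$ and smooth in real $\mathbf q$.

Near real $k_0$, the only singularities come from time slices crossed by the source alone. They give poles $(\pm ik_0+0)^{-j}$ with $j\le2$, whose coefficients are analytic.

**Step 4: residues.** Shift $\mathbf k\cdot\mathbf n$ to imaginary part $\sqrt2m$. The shifted integral is $O(e^{-\sqrt2mL})$. The pole of $G(k)$ gives the factor $e^{-E_kL}/2E_k$.

In the last term of $\delta\Gamma$, the pole of $G(k')$ is crossed as well. There we substitute $k\to k-q$. The phase is unchanged because $e^{iL\mathbf q\cdot\mathbf n}=1$, and this residue becomes the third term in Eq. (13).

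The two poles can coincide only when $\mathbf n\cdot\mathbf q=0$. The sum of their residues is then regular, so each may be integrated as a principal value. Inserting the residues into Eq. (16) gives Eq. (14). ∎

### E. Large-volume behavior

The leading terms of Eq. (14) involve only two on-shell constants besides the form factor itself. We now define $g/f$ by the physical emission vertex $A_\alpha(\mathbf k)=i(g/2f)\tau^\alpha\boldsymbol\sigma\cdot\mathbf k$ at $k_0=0$, $\mathbf k^2=-m^2$.

Write the isospin-odd spin-flip part of the on-shell amplitude $Z\Pi^{\alpha'\alpha}$ as $\epsilon^{\gamma\alpha'\alpha}\tau^\gamma\,\boldsymbol\sigma\cdot(\mathbf k'\times\mathbf k)\,h$. Let $b/f^2$ be the regular part of $h$ at zero energy and zero momentum transfer. At tree level $b=c_4$.

**Result 2.** *To all orders, and uniformly for bounded $|\mathbf q|$,*

$$
\begin{aligned}
\delta F_V&=\frac{g^2S_W^{(1)}}{16\pi f^2L}+\frac{b\,S_C^{(1)}}{4\pi^2f^2L^2}+\frac{g^2m^2}{\pi^2f^2}K_0(mL)\,F_V(Q^2)+O\Big(\frac{e^{-mL}}{L}\Big),\\
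\delta F_S&=\frac{3g^2m^2}{2\pi^2f^2}K_0(mL)\,F_S(Q^2)+O\Big(\frac{e^{-mL}}{L}\Big).
\end{aligned}\tag{17}
$$

*The superscript restricts the sums (11) to $|\mathbf n|=1$, and $F_{V,S}(Q^2)$ are the exact infinite-volume form factors.*

**Terms with one pion propagator.** After the residue is taken, the integral is dominated by $k_0,|\mathbf k_T|\sim L^{-1/2}$. A term with a source pole of order $j$ is therefore $O(L^{(j-3)/2}e^{-mL})$. Replacing its coefficient by the value at $k_0=0$, $\mathbf k=im\mathbf n$ causes an error smaller by $L^{-1/2}$.

By parity, the sum over $\pm\mathbf n$ is odd in $\mathbf q$, and it is smooth. The division by $|\mathbf q|$ in Eq. (3) thus preserves these estimates, and only $j=2$ needs to be kept.

Double poles occur in two places: in $\Lambda$, when the current acts between emission and absorption, and in $\partial_E\Pi$. Their coefficients factorize into on-shell vertices. The two time orderings cancel the factor $\frac12$ in Eq. (15). Using
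$$\int_k \frac{e^{iL\mathbf k\cdot\mathbf n}}{(k^2+m^2)(ik_0+0)^2}=\frac{K_0(mL)}{4\pi^2},$$
we obtain

$$
\begin{aligned}
\delta\mathcal M\big|_{j=2}&=\frac{K_0(mL)}{4\pi^2}\sum_{|\mathbf n|=1}\big[A_\alpha(-\mathbf k)\mathcal MA_\alpha(\mathbf k)-A_\alpha(-\mathbf k)A_\alpha(\mathbf k)\mathcal M\big]_{\mathbf k=im\mathbf n}\\
&=\frac{g^2m^2}{8\pi^2f^2}K_0(mL)\big[9\mathcal M-\tau^\alpha\sigma^l\mathcal M\,\tau^\alpha\sigma^l\big].
\end{aligned}\tag{18}
$$

The last bracket is $8\mathcal M$ for the isovector part and $12\mathcal M$ for the isoscalar part. This gives the $K_0$ terms in Eq. (17).

**The term with two pion propagators.** By $G$ parity it is purely isovector. The direct and crossed Born terms of $h$ have equal residues, so their poles combine into $2\pi\delta(k_0)$. With $D=k^2+m^2$ and $D'=k'^2+m^2$, the projection (3) gives

$$
\delta F_V\big|_{\pi\pi}=2\sum_{|\mathbf n|=1}\int_ke^{iL\mathbf k\cdot\mathbf n}\,\frac{k_\perp^2}{DD'}\,\big[2\pi\delta(k_0)N_1+N_0\big]. \tag{19}
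$$

The functions $N_{0,1}$ are rotationally invariant and analytic in the domain of Step 3. On shell, at $k_0=0$ and $\mathbf q=0$, the Ward identity fixes the pion charge. There $N_1=N_1^*=g^2/4f^2$ and $N_0=N_0^*=b/f^2$.

Expand in $\mathbf q$ at $k_0=0$. Rotational invariance gives $N_1=a(\mathbf k^2)+\mathbf q\cdot\mathbf k\,\tilde a(\mathbf k^2)+O(\mathbf q^2)$. Since $2\mathbf q\cdot\mathbf k=D'-D-\mathbf q^2$, it follows that
$$N_1=N_1^*+D\varphi_1+D'\varphi_2+O(\mathbf q^2),$$
with analytic $\varphi_{1,2}$ and an analytic remainder.

The $\varphi$ terms cancel one propagator. They are of the type $j=1$ above and are $O(e^{-mL}/L)$.

For the remainder, combine $D$ and $D'$ with a Feynman parameter. Apart from $O(e^{-\sqrt2mL})$, it is bounded by a constant times
$$\mathbf q^2\int_0^1dx\,e^{-M_xL}=O(e^{-mL}/L).$$
This is uniform because $M_x-m\ge\text{const}\cdot x(1-x)\mathbf q^2$ for bounded $|\mathbf q|$.

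The $N_0$ term has one more integration and is smaller by $L^{-1/2}$. Its expansion contains in addition a term proportional to $k_0$, which costs another factor $L^{-1/2}$.

We may therefore replace $N_{0,1}$ by $N_{0,1}^*$. Equation (19) then gives the first two terms in Eq. (17). ∎

The explicit result (10) agrees with Eq. (17), which is an independent check of the coefficients. Two limits are of interest.

**Fixed $Q^2>0$.** The terms containing $S_W^{(1)}$ and $S_C^{(1)}$ are then at most $O(e^{-mL}/L)$. Wherever $F_V\neq0$,

$$
\frac{\delta F_V}{F_V(Q^2)}=\frac{g^2m^2}{\pi^2f^2}K_0(mL)\,\big[1+O(L^{-1/2})\big]. \tag{20}
$$

The isoscalar ratio is $\frac32$ times larger. The leading relative correction is thus positive and independent of $Q^2$. It is missed entirely at $\mathcal O(p^3)$.

**Fixed mode number.** Let $L\mathbf q/2\pi$ be a fixed integer vector with $N$ vanishing components. The phase in Eq. (11) suppresses all images with $\mathbf n\cdot\mathbf q\ne0$, as Tiburzi noticed at one loop [10]. To all orders,

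$$
\delta F_V=-\frac{Ng^2m}{8\pi f^2}\,e^{-mL}+O(L^{-1/2}e^{-mL}). \tag{21}
$$

The leading term vanishes for momenta such as $(2\pi/L)(1,1,1)$.

### F. Numerical results

We take the ensemble of Refs. [4, 5], with $m=0.156$ GeV, $L=2.90$ fm and $\mathbf q=(2\pi/L)\hat{\mathbf z}$. We use $g=0.6$ and $f=92.4$ MeV as in Ref. [1], and set $\Delta=0$.

Table I lists the sums, evaluated by hand shell by shell. All totals except $S_C$ were checked against the corresponding momentum sums. Higher shells matter at $mL=2.29$, so we use Eq. (10) rather than its asymptotic form.

**Table I.** Contributions of the shells $\mathbf n^2$ to the finite-volume sums.

| $\mathbf n^2$ | 1 | 2 | 3 | 4 | 5 | 6 | $\ge8$ | total |
|---|---|---|---|---|---|---|---|---|
| $-S_W$ | 0.274 | 0.101 | 0.015 | 0.016 | 0.023 | 0.009 | 0.013 | 0.45 |
| $-S_C$ | 0.92 | 0.25 | 0.03 | 0.03 | 0.04 | 0.01 | 0.02 | 1.3 |
| $S_0$ | 0.478 | 0.315 | 0.092 | 0.035 | 0.077 | 0.045 | 0.049 | 1.09 |
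| $S_1$ | 0.250 | 0.111 | 0.026 | 0.008 | 0.016 | 0.009 | 0.007 | 0.43 |
| $-S_{\rm red}$ | 0.783 | 0.743 | 0.258 | 0.110 | 0.262 | 0.164 | 0.218 | 2.54 |

The formal limit $\mathbf q\to0$ of $S_W$ is $-0.90$. For $\Delta=0$ and no cutoff, the reduced summand therefore overestimates the effect by a factor 2.8 at $\mathbf q\to0$. Compared with the lowest simulated momentum, the factor is 5.6.

Equation (10) becomes

$$
\delta F_V=-0.026\ \mathrm{GeV}^{-1}-0.018\,c_4-0.019\,F_V,\qquad \delta F_S=0.017\,F_S . \tag{22}
$$

The constant $c_4$ is not known for these baryons. For $|c_4|\sim1\ \mathrm{GeV}^{-1}$, the fourth-order terms are comparable to the third-order one. The reason is that the contact and tadpole terms are not suppressed by $g^2$.

Reference [4] gives the light-quark form factor $G_M^\ell(0)=-1.218(142)$, with a dipole radius $\langle r_M^2\rangle=0.353(30)\ \mathrm{fm}^2$. This form factor equals the isovector difference $G_M^V=G_M(\Xi_{cc}^{++})-G_M(\Xi_{cc}^{+})$.

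At $Q^2=0.18\ \mathrm{GeV}^2$ the dipole gives $G_M^V=-0.94(11)$, or $F_V=0.39(5)\ \mathrm{GeV}^{-1}$ in the box. Removing the volume effect gives
$$F_V=0.42(5)\ \mathrm{GeV}^{-1}+0.018\,c_4 .$$
The error is statistical. The size of the shift is indicative only, because $mL$ is small and $Q$ is not.

## IV. The transition magnetic form factors

### A. Expressions

Setting $ba=TB$ in Eq. (7) gives $G_{M1}$ through $\mathcal O(p^4)$. For pions, the sum over $c$ in its first line is
$$\tfrac56\,\mathcal W(0,\Delta)+\tfrac16\,\mathcal W(-\Delta,0).$$
The vertex coefficients are
$$\big(v^{TB}_{TT},\,v^{TB}_{TB},\,v^{TB}_{BT},\,v^{TB}_{BB}\big)=\big(-\tfrac{10}9,\,-\tfrac59,\,\tfrac49,\,\tfrac29\big).$$

For $\Delta=0$ the light current does not act on the diquark, so $F_V^{TB}=F_V^{BB}$. This is the spin symmetry relation of Ref. [8], and the box does not break it. Results 1 and 2 therefore apply to the transition as well. For the isovector differences,

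$$
|G_{M1}^V(\mathbf q,L)|=2\sqrt2\,|G_M^V(\mathbf q,L)| \tag{23}
$$

at every $L$ and every light-quark mass.

### B. Numerical results

At $Q^2=0.18\ \mathrm{GeV}^2$, Ref. [5] finds $G_{M1}=-0.552(113)$ for $\Xi_{cc}^{++}$ and $0.774(94)$ for $\Xi_{cc}^{+}$. Neglecting correlations, $|G_{M1}^V|=1.33(15)$, which corresponds to $F_V=0.19(2)\ \mathrm{GeV}^{-1}$. For $c_4=0$, Eq. (22) raises $|G_{M1}^V|$ to about $1.5$ in infinite volume.

The two lattice calculations together give $|G_{M1}^V/G_M^V|=1.4(2)$, whereas Eq. (23) requires $2.83$. The fits of Ref. [1] do not test this relation, because they use independent tree couplings in the two channels.

The volume effect cancels in this ratio at $\Delta=0$. The gap between the two values of $F_V$ is also about six times the whole shift in Eq. (22). The discrepancy thus points to large spin symmetry breaking or to other lattice systematics.

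## V. Summary

We have calculated the magnetic and transition magnetic form factors of static doubly charmed baryons in a finite volume through $\mathcal O(p^4)$. The result holds for any lattice momentum and includes the hyperfine splitting. The $\mathcal O(p^3)$ loop has no zero-mode contribution, and the new fourth-order terms can be as large as the third-order ones.

In the heavy-quark limit, the $e^{-m_\pi L}$ correction at nonzero momentum transfer is determined to all orders by the response of forward pion scattering to a static field. Its leading terms depend only on the physical pion coupling, one subthreshold constant, and the form factor itself. The derivation uses only the spin and isospin of the light degrees of freedom, so it also applies to static heavy mesons.

The all-orders results and the numerical values assume $\Delta=0$. We have not included recoil or performed a new global fit. Such a fit could be based on Eq. (7), applied directly at the simulated momenta.

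## Appendix A: Loop integrals

Write $\varepsilon'=\Delta_{cb}$ and $\varepsilon=\Delta_{ca}$, so that $q_0=\varepsilon-\varepsilon'$. In Eq. (6), set $\tau=\tau_1-\tau_2$, integrate over $\tau_2$, and combine the two propagators with a Feynman parameter. This gives

$$
W=\int_0^1dx\int_0^\infty d\tau\,e^{-\varepsilon_x\tau}\int\frac{dk_0}{2\pi}\frac{e^{ik_0\tau}}{[k_0^2+(\mathbf k+x\mathbf q)^2+M_x^2]^2},\qquad \varepsilon_x=x\varepsilon+(1-x)\varepsilon' .
$$

We apply Poisson summation, using the four-dimensional Fourier transforms
$$\frac1{(k^2+M^2)^{2}}\to \frac{K_0(Mz)}{8\pi^2},\qquad \frac1{k^2+m^2}\to \frac{mK_1(mz)}{4\pi^2z}.$$
With $R=|\mathbf n|L$, $z^2=\tau^2+R^2$ and sums over $\mathbf n\ne0$,

$$
\begin{aligned}
\delta\mathcal W&=\sum_{\mathbf n}\int_0^1dx\,\cos(xL\,\mathbf q\!\cdot\!\mathbf n)\int_0^\infty d\tau\,e^{-\varepsilon_x\tau}\,\mathcal G(\tau),\\
\delta\mathcal C&=\sum_{\mathbf n}\int_0^1dx\,\cos(xL\,\mathbf q\!\cdot\!\mathbf n)\,\mathcal G(0),\\
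\mathcal G(\tau)&=\frac{M_x^2}{8\pi^2}\Big[\frac{2K_1(M_xz)}{M_xz}-\frac{L^2n_\perp^2}{z^2}K_2(M_xz)\Big],\\
\delta\mathcal I&=\sum_{\mathbf n}\frac{mK_1(mR)}{4\pi^2R},\\
\delta\mathcal H&=\sum_{\mathbf n}\int_0^\infty d\tau\,\frac{e^{-\varepsilon\tau}-e^{-\varepsilon'\tau}}{\varepsilon'-\varepsilon}\,\frac{m^2}{4\pi^2z^2}\Big[3K_2(mz)-\frac{mR^2}{z}K_3(mz)\Big].
\end{aligned}
$$

Here $m$ is the mass of the meson in the loop. The integrals converge for $|\varepsilon|,|\varepsilon'|<m$, because
$$M_x^2-\varepsilon_x^2\ge m^2-x\varepsilon^2-(1-x)\varepsilon'^2 .$$

For $\varepsilon=\varepsilon'=0$ we use
$$\int_0^\infty d\tau\,K_0(Mz)=\frac{\pi e^{-MR}}{2M},\qquad \int_0^\infty d\tau\,\tau\,\frac{mK_1(mz)}z=K_0(mR).$$
These give $\delta\mathcal W=S_W/16\pi L$, $\delta\mathcal C=S_C/8\pi^2L^2$, $\delta\mathcal I=m^2S_1/4\pi^2$ and $\delta\mathcal H=-m^2(S_0-S_1)/4\pi^2$, and hence Eq. (10).

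In infinite volume, up to polynomials absorbed in $\mathcal P$,

$$
\begin{aligned}
\mathcal I(m)&=\frac{m^2}{16\pi^2}\ln\frac{m^2}{\lambda^2},\qquad \mathcal C=\int_0^1dx\,\mathcal I(M_x),\qquad \mathcal W=\int_0^1dx\,\mathcal J(\varepsilon_x,M_x),\\
\mathcal J(\varepsilon,M)&=\frac{\varepsilon}{8\pi^2}\Big(\ln\frac{M^2}{\lambda^2}-1\Big)-\frac{\sqrt{M^2-\varepsilon^2}}{4\pi^2}\arccos\frac\varepsilon M,\\
\mathcal H&=\frac{\mathcal J_2(\varepsilon)-\mathcal J_2(\varepsilon')}{\varepsilon'-\varepsilon},\qquad \mathcal J_2(\varepsilon)=(\varepsilon^2-m^2)\,\mathcal J(\varepsilon,m)-\varepsilon\,\mathcal I(m).
\end{aligned}
$$

The function $\mathcal J$ is the standard heavy baryon integral $\int d^3k/[(2\pi)^3\,2\omega(\omega+\varepsilon)]$.

## Appendix B: Spin coefficients

Let $\chi=\boldsymbol\sigma\cdot\mathbf S$. Then $P_T=(2+\chi)/3$ and $P_B=(1-\chi)/3$.

The part of $\sigma^j\chi\sigma^l$ antisymmetric in $j,l$ is $-i\epsilon^{jln}S^n$. This gives
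$$w_T^{ba}=\frac{2-\rho_{ba}}3,\qquad w_B^{ba}=\frac{1+\rho_{ba}}3 .$$

From $\sigma^j\chi\sigma^j=-\chi$ we find
$$z_{TB}=\tfrac83,\qquad z_{BB}=\tfrac13,\qquad z_{TT}=\tfrac53,\qquad z_{BT}=\tfrac43 .$$

For any operator $X$, one has $\sigma^jX\sigma^j=4X_0-X$, where $X_0$ is its part independent of $\boldsymbol\sigma$. For each of $\chi\boldsymbol\sigma$, $\boldsymbol\sigma\chi$ and $\chi\boldsymbol\sigma\chi$, this part equals $\mathbf S$. Hence $(\boldsymbol\Sigma_{dc})_0=\xi_{dc}\mathbf S$, and

$$
v^{ba}_{dc}=4\xi_{dc}\,\rho_{ba}-\delta_{db}\delta_{ca},\qquad \xi_{TT}=\tfrac59,\quad\xi_{TB}=\xi_{BT}=-\tfrac29,\quad\xi_{BB}=-\tfrac19 .
$$

These coefficients satisfy $\sum_{d,c}v^{ba}_{dc}\rho_{dc}=3\rho_{ba}$. The loop corrections to $\beta_h$ therefore cancel for degenerate baryons, as they must.
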